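\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}[section]

\title{A short proof that a subcritical class can contain all planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Georgakopoulos and Wagner disproved one direction of a conjecture of Noy by exhibiting addable, minor-closed, subcritical classes that contain every planar graph. We give a short proof of their theorem that needs no asymptotic enumeration. It consists of evaluating a few generating functions at a single real point.
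\end{abstract}

\section{Introduction}

Subcriticality is a condition on the generating functions of a class of graphs, stated in Section~\ref{sec:sub}. Outerplanar graphs and series-parallel graphs satisfy it \cite{DFKKR}, while planar graphs do not \cite{GN}. Large random graphs from a subcritical class resemble trees: for instance, the connected ones have the continuum random tree as their scaling limit \cite{PSW}. Noy proposed that excluded minors decide which classes behave in this way.

\begin{conjecture}[\cite{Noy}]
Among addable, minor-closed classes of labelled graphs, the subcritical ones are precisely those that exclude some planar graph as a minor.
\end{conjecture}

Here a class is \emph{minor-closed} if it contains all minors of its members. It is \emph{addable} if it is closed under taking disjoint unions and under joining two components by an edge. Graphs are finite, simple and labelled unless we say otherwise.

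Georgakopoulos and Wagner \cite{GW} showed that a subcritical class of this kind need not exclude any planar graph. Their examples are the following classes, for $k\ge4$.

\begin{definition}
A graph $G$ is a \emph{$k$-apex forest} if $G-S$ is a forest for some set $S$ of at most $k$ vertices. The class $\G_k$ consists of the graphs in which each block is planar or a $k$-apex forest.
\end{definition}

The proof of subcriticality in \cite{GW}, which is the only one we know of, determines the number of $2$-connected $k$-apex forests up to a constant factor. It applies singularity analysis to bivariate tree functions, uses tail bounds on vertex degrees to show that $S$ is usually unique, and compares the outcome with the asymptotic number of $2$-connected planar graphs \cite{BGW,GN}.

The purpose of this note is to prove the same theorem, for all $k\geq 4$, without any of these steps. The new point is that the series whose divergence is needed counts blocks with two marked vertices, and that we are free to choose where the marks go. We put them at the ends of a path and join both to all of $S$. This choice makes the graph $2$-connected, identifies $S$ as the set of common neighbours of the marks, and produces a geometric series of ratio exactly $1$. For the planar blocks a crude bound is enough, and we derive one from an exact formula of Brown and Tutte \cite{BT}.

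We keep from \cite{GW} the overall plan, the constant $\eta_k$ below, and the description of a block as a forest whose leaves all have neighbours in $S$. Cutting a doubly marked tree along the path between its marks is the idea behind Joyal's proof of Cayley's formula \cite{Joyal}. The finer enumerative results of \cite{GW}, such as the probability that a random $k$-apex forest is $2$-connected, are not needed for the theorem and are not reproved here.

\section{Subcriticality}\label{sec:sub}

The \emph{blocks} of a graph are its maximal connected subgraphs that have no cutvertex. Let $\G$ be a \emph{block-stable} class, that is, one in which a graph is a member exactly when all its blocks are. Write $C(z)$ for the exponential generating function (EGF) of the connected graphs in $\G$, and $B(z)$ for the EGF of the blocks in $\G$ with at least two vertices. The EGF $C^\bullet(z)=zC'(z)$ of rooted connected graphs satisfies the classical equation (see \cite{DFKKR})
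\begin{equation}\label{eq:block}
C^\bullet(z)=z\exp\bigl(B'(C^\bullet(z))\bigr).
\end{equation}
The class is \emph{subcritical} if $C^\bullet(\rho)$ is strictly smaller than the radius of convergence of $B$, where $\rho$ is the radius of convergence of $C$.

\begin{theorem}[Georgakopoulos and Wagner \cite{GW}]\label{thm:main}
The class $\G_k$ is subcritical whenever $k\ge4$.
\end{theorem}

Let $B_k$ and $C_k^\bullet$ be the series belonging to $\G_k$. Since $xe^{1-x}$ increases from $0$ to $1$ on $[0,1]$, there is a unique $\eta_k\in(0,1)$ with
\begin{equation}\label{eq:eta}
2^k\eta_k=e^{\eta_k-1}.
\end{equation}
We will show that $B_k(\eta_k)$ is finite and that $B_k''(\eta_k)$ is infinite. The theorem then follows by differentiating~\eqref{eq:block}.

All our series have nonnegative coefficients, so they take well-defined values in $[0,\infty]$ at positive arguments. Identities between them that involve only sums, products and substitutions remain true for these values.

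\section{Proofs}

For completeness, we first recall from \cite{GW} why the conjecture applies to $\G_k$.

\begin{prop}\label{prop:closed}
Each class $\G_k$ is addable and minor-closed.
\end{prop}

\begin{proof}
A disjoint union has no new blocks, and an edge joining two components creates only the new block $K_2$. Every block of a minor of $G$ is a minor of a block of $G$, and minors inherit both planarity and the property of being a $k$-apex forest.
\end{proof}

We turn to Theorem~\ref{thm:main}. Fix $k\geq1$. A \emph{decorated tree} is a rooted labelled tree in which every vertex $w$ carries a set $\sigma(w)\subseteq\{1,\dots,k\}$, with the restriction that $\sigma(w)\neq\emptyset$ if $w$ has no children. Let $R(z)$ be the EGF of decorated trees. We need one value of $R$, and find it by the iteration familiar from the extinction of a critical branching process.

\begin{lemma}\label{lem:tree}
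We have $R(\eta_k)=1-\eta_k$, and hence $2^k\eta_k\,e^{R(\eta_k)}=1$.
\end{lemma}

\begin{proof}
Let $r_h$ be the contribution to $R(\eta_k)$ of the trees with at most $h$ levels, so that $r_0=0$ and $r_h\to R(\eta_k)$. A decorated tree consists of a root, its set $\sigma$, and a set of decorated subtrees, where these two sets may not both be empty. Together with~\eqref{eq:eta}, this gives
\[
r_{h+1}=\eta_k\bigl(2^ke^{r_h}-1\bigr)=e^{r_h+\eta_k-1}-\eta_k .
\]
Thus the increasing sequence $t_h=r_h+\eta_k$ satisfies $t_0<1$ and $t_{h+1}=e^{t_h-1}$. By induction it stays below $1$, so it converges to a solution of $t=e^{t-1}$. The only real solution is $t=1$. The second assertion now follows from~\eqref{eq:eta}.
\end{proof}

Let $\A_k$ be the class of $2$-connected $k$-apex forests (which have at least three vertices), and let $A_k(z)$ be its EGF. In the next two proofs, $S$ is a set of $k$ vertices, listed as $s_1,\dots,s_k$ in increasing order of their labels. For a vertex $w\notin S$, the set $\sigma(w)$ records the indices $i$ for which $w$ is adjacent to $s_i$.

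\begin{lemma}\label{lem:upper}
We have $A_k(\eta_k)<\infty$.
\end{lemma}

\begin{proof}
We may ignore the finitely many graphs with fewer than $k$ vertices. For every other $G\in\A_k$, choose a set $S$ of exactly $k$ vertices such that $G-S$ is a forest, and root each component of this forest. A vertex with no children has at most one neighbour in the forest, but at least two in $G$, so it has a neighbour in $S$. The components are therefore decorated trees. Together with the graph induced on $S$, they determine $G$. Hence these graphs contribute at most
\[
2^{\binom k2}\,\frac{\eta_k^k}{k!}\,e^{R(\eta_k)}
\]
to $A_k(\eta_k)$, which is finite by Lemma~\ref{lem:tree}.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:lower}
We have $A_k''(\eta_k)=\infty$.
\end{lemma}

\begin{proof}
The coefficient of $z^n/n!$ in $A_k''(z)$ is the number of $2$-connected $k$-apex forests on the vertex set $\{u,v\}\cup\{1,\dots,n\}$, where $u$ and $v$ are two fixed extra vertices. We construct such graphs $G$ as follows.

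Take a set $S$ of $k$ vertices and, disjoint from it, a path $uw_1\dots w_\ell v$ with $\ell\ge2$. Join $u$ and $v$ to all of $S$. Give each $w_i$ an arbitrary set $\sigma(w_i)\subseteq\{1,\dots,k\}$ and an arbitrary set of decorated trees, whose roots are joined to $w_i$. Both sets may be empty. Finally, join every vertex $w\notin S\cup\{u,v\}$ to $S$ as prescribed by $\sigma(w)$. Then $T=G-S$ is a tree, and each leaf of $T$ has a neighbour in $S$.

\emph{The graph $G$ is $2$-connected.} Deleting a vertex of $S$ leaves the tree $T$ and some neighbours of $u$, so what remains is connected. Now delete a vertex $w$ of $T$, where by symmetry $w\ne u$. The set $S\cup\{u\}$ still spans a star. Every component of $T-w$ contains a leaf of $T$, and so it is joined to this star.

\emph{Different choices give different graphs.} The neighbourhoods of $u$ and $v$ are $S\cup\{w_1\}$ and $S\cup\{w_\ell\}$, and $w_1\ne w_\ell$. So $S$ is the set of common neighbours of $u$ and $v$. The path is then the unique $u$--$v$ path in $G-S$, and the decorated trees and the sets $\sigma(w_i)$ can be read off from $G$.

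The set $S$ has EGF $z^k/k!$, and each $w_i$ with its attachments has EGF $2^kz\,e^{R(z)}$. By Lemma~\ref{lem:tree},
\[
A_k''(\eta_k)\ \ge\ \frac{\eta_k^k}{k!}\sum_{\ell\ge2}\Bigl(2^k\eta_k\,e^{R(\eta_k)}\Bigr)^{\ell}
\ =\ \frac{\eta_k^k}{k!}\sum_{\ell\ge2}1\ =\ \infty. \qedhere
\]
\end{proof}

It remains to bound the planar blocks. The number of these grows like $(26.18\ldots)^n\,n!$ up to a polynomial factor \cite{BGW}, and a reader content to quote this, as is done in \cite{GW}, can skip the next lemma. We include it to show that no asymptotic enumeration is needed here either.

A \emph{rooted planar map} is a connected multigraph embedded in the sphere with one distinguished oriented edge, considered up to orientation-preserving homeomorphism. A map with at least two edges is \emph{non-separable} if it has no loop and no cutvertex. Brown and Tutte \cite{BT} proved that, for $i,j\ge1$, the number of rooted non-separable planar maps with $i+1$ vertices and $j+1$ faces is
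\begin{equation}\label{eq:BT}
N_{i,j}=\frac{(2i+j-2)!\,(i+2j-2)!}{i!\,j!\,(2i-1)!\,(2j-1)!}.
\end{equation}
We pass from graphs to maps by the standard device of replacing edges with bundles of parallel edges.

\begin{lemma}\label{lem:planar}
There are at most $36^n\,n!$ labelled $2$-connected planar graphs on $n\ge3$ vertices.
\end{lemma}

\begin{proof}
Put $i=n-1$. It suffices to show that the number $q$ of isomorphism types is at most $36^n$. Fix a rooted embedding of each type. Replace every edge $e$ by $d_e\ge1$ parallel edges drawn side by side, and take the leftmost copy of the old root as the new root. The result is a rooted non-separable map. It determines the type and the numbers $d_e$, as one sees by merging parallel edges.

Give a map with $m$ edges the weight $2^{-m}$. The maps arising from one type have total weight $\prod_e\sum_{d\ge1}2^{-d}=1$. By Euler's formula, the maps counted by $N_{i,j}$ have $i+j$ edges, so $q\le\sum_{j\ge1}N_{i,j}2^{-i-j}$. Now~\eqref{eq:BT} gives $N_{i,j}\le\binom{2i+j}{j}\binom{i+2j}{i}$, and the binomial theorem gives $\binom{i+2j}{i}(\frac18)^i(\frac78)^{2j}\le1$. Since $\frac12(\frac87)^2<\frac23$, we obtain
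\[
q\ \le\ 4^i\sum_{j\ge0}\binom{2i+j}{j}\Bigl(\frac23\Bigr)^j\ =\ 4^i\,3^{2i+1}\ <\ 36^n. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:B}
If $k\ge4$, then $B_k(\eta_k)<\infty$ and $B_k''(\eta_k)=\infty$. In particular, the radius of convergence of $B_k$ equals $\eta_k$.
\end{corollary}

\begin{proof}
By~\eqref{eq:eta} we have $\eta_k<2^{-k}\le\frac1{16}$. A second use of~\eqref{eq:eta} gives $\eta_k<\frac1{16}e^{-15/16}<\frac1{36}$, because $e^{15/16}>1+\frac{15}{16}+\frac12(\frac{15}{16})^2>\frac94$. Lemmas~\ref{lem:upper} and~\ref{lem:planar} now yield
\[
B_k(\eta_k)\le\frac{\eta_k^2}{2}+\sum_{n\ge3}(36\eta_k)^n+A_k(\eta_k)<\infty,
\]
while $B_k''(\eta_k)\ge A_k''(\eta_k)=\infty$ by Lemma~\ref{lem:lower}.
\end{proof}

The last step is a standard criterion (see \cite{DFKKR}), whose short proof we include.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ be the radius of convergence of $C_k^\bullet$. It is positive by~\eqref{eq:block} and the implicit function theorem, since $B_k$ converges near $0$. It is finite because $\G_k$ contains all paths. Put $D(z)=z\frac{d}{dz}C_k^\bullet(z)$. Differentiating~\eqref{eq:block} gives
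\[
D(z)=C_k^\bullet(z)+C_k^\bullet(z)\,B_k''\bigl(C_k^\bullet(z)\bigr)\,D(z).
\]
For $0<x<\rho$ we have $0<D(x)<\infty$, and hence $C_k^\bullet(x)\,B_k''(C_k^\bullet(x))\le1$. By monotone convergence, this inequality also holds at $x=\rho$. But Corollary~\ref{cor:B} shows that $tB_k''(t)=\infty$ for every $t\ge\eta_k$. Therefore $C_k^\bullet(\rho)<\eta_k$, and $\eta_k$ is the radius of convergence of $B_k$.
\end{proof}

\section{Extension to other minor-closed classes}

Lemmas~\ref{lem:tree}--\ref{lem:lower} hold for every $k\ge1$ and make no reference to planarity. The more general theorem of \cite{GW} therefore follows as well, by the deduction used there.

\begin{theorem}[\cite{GW}]
If $\M$ is a minor-closed class other than the class of all graphs, then some addable, minor-closed, subcritical class contains $\M$.
\end{theorem}

\begin{proof}
Norine, Seymour, Thomas and Wollan \cite{NSTW} proved that there is a constant $c$ such that, for all $n$, the class $\M$ has at most $c^n\,n!$ labelled members on $n$ vertices. Choose $k\ge1$ with $2^k\ge c$, and consider the graphs in which each block belongs to $\M$ or is a $k$-apex forest. This class contains $\M$, and it is addable and minor-closed by the proof of Proposition~\ref{prop:closed}. Since $c\eta_k<c\,2^{-k}\le1$, the EGF of $\M$ converges at $\eta_k$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the block series of our class satisfies $B(\eta_k)<\infty$ and $B''(\eta_k)=\infty$. The proof of Theorem~\ref{thm:main} now applies unchanged.
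\end{proof}

Our argument has no bearing on the other direction of Noy's conjecture, which asserts that excluding a planar minor forces an addable, minor-closed class to be subcritical.

\end{document}
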